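# Exact Band Gap Closings in Synthetic Hall Tubes with Any Number of Legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the band gap closing problem of a synthetic Hall tube with $N$ legs, flux $2\pi p/N$ per plaquette, and one tunable inter-leg link. Every closing is fixed exactly by two open ladders, which gives the Zak phase diagram of every gap at arbitrary coupling. As the tube is cut open, the number of closings of a gap equals the magnitude of its Chern number at strong coupling, at weak coupling, and at all couplings for $N\le 6$. This rule fails for wide tubes. We also show that time-averaged spin populations after a quench have a kink exactly at each closing, even when the flux through the tube is completely random.

---

Laser-coupled internal states of ultracold atoms can serve as the sites of a synthetic lattice dimension [1]. This approach has produced Hall ribbons with resolvable chiral edge currents [2,3]. It also allows the synthetic dimension to be closed into a ring, and the resulting Hall tubes have been used to study protected band crossings and Laughlin's pump [4–6].

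Han, Kang, and Shin built a three-leg tube with flux $2\pi/3$ and weakened one of its links [4]. They inferred a band gap closing from the crossing of two quench time scales, near the topological transition predicted by Barbarino *et al.* [7]. That prediction is analytic for three legs and numerical for five, and no such phase was found for an even number of legs. A general theorem of Qi, Wu, and Zhang guarantees degeneracies when a Chern insulator is cut open [8], but it gives only their net charge, not their positions or number. Detection is a further problem. The axial flux through the tube was random in the experiment [9,10]. Luo, Zhang, and Zhang showed that the two time scales can cross without any gap closing, and concluded that quench detection requires control of this flux [9].

In this paper, we locate all gap closings of the noninteracting tube for any number of legs and determine the resulting topological phases. We establish when the Chern number counts the closings and show that it does not always do so. Finally, we give a quench signature that needs no control of the axial flux. All results are analytic, and the proofs are given in the Supplemental Material.

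We consider $N\ge3$ legs and a flux $\phi=2\pi p/N$ per plaquette, with $p$ and $N$ coprime. With $\hbar=1$, the Bloch Hamiltonian is

$$
H=\sum_{s=1}^N v_s|s\rangle\langle s|+\frac{\Omega}{2}\Big(\sum_{s=1}^{N-1}|s+1\rangle\langle s|+\lambda e^{i\Phi}|1\rangle\langle N|+\mathrm{H.c.}\Big),\tag{1}
$$

where $v_s=\xi_s-2t\cos[q+(s-c)\phi]$ and $c=(N+1)/2$. Here $t>0$ is the tunneling amplitude, $\Omega>0$ the Raman coupling, $\xi_s$ a detuning, and $\Phi$ the axial flux. The link strength $\lambda\geq0$ connects the open ladder ($\lambda=0$) to the symmetric tube ($\lambda=1$). The model of Ref. [4] has $N=3$, $\Phi=0$, and $\Omega_{31}=\lambda\Omega$. We order the bands as $E_1\le\dots\le E_N$ and say that gap $r$ closes when $E_r=E_{r+1}$.

The closings are determined by two open ladders with $N-1$ legs. Let $\mu_r(q)$ and $\psi$ be the $r$th eigenvalue and unit eigenvector when leg $N$ is removed. Let $\nu_r(q)$ and $\chi$ be the same when leg 1 is removed. These are Hatsugai's edge states [11] for two neighboring cuts. For arbitrary detunings, gap $r$ closes if and only if

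$$
\mu_r(q)=\nu_r(q),\qquad \Phi=\Phi_r\equiv\pi(N-r),\qquad \lambda=\lambda_r(q)\equiv\left|\frac{\psi_{N-1}}{\psi_1}\right|,\tag{2}
$$

with $\Phi$ taken modulo $2\pi$. Equation (2) is a form of the classical coexistence criterion for periodic Jacobi matrices [12]. It expresses each critical coupling as an amplitude ratio in an open ladder, where $\Phi$ plays no role.

Suppose that the detunings are mirror symmetric, $\xi_s=\xi_{N+1-s}$. Every gap then closes exactly once at $q=0$ and once at $q=\pi$. For $\Phi\in\{0,\pi\}$, the total Zak phase $\pi Z_r$ of the lowest $r$ bands is quantized, and wherever gap $r$ is open,

$$
Z_r=1\iff \Phi=\Phi_r\ \text{ and }\ \lambda\text{ lies between }\lambda_r(0)\text{ and }\lambda_r(\pi).\tag{3}
$$

For $\phi=2\pi/N$, the lowest gap closes at no other momentum, for any $N$ and any $\Omega/t$. For $N=3$ and $\xi_1=\xi_3=0$, the two-leg ground state gives $\Omega\lambda_1=\sqrt{(v_2-v_1)^2+\Omega^2}-(v_2-v_1)$. Its values at $q=0,\pi$ are the boundaries $\Omega_\pm$ of Ref. [4].

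Other gaps can also close at generic momenta. To count these closings, we set $\xi_s=0$ and exclude the central gap $r=N/2$. Van Mouche proved that all remaining gaps of the symmetric tube are open for all $q$, $\Phi$, and $t,\Omega>0$ [13]. Their Chern numbers are, up to a sign convention, the integers $k_r$ defined by $pk_r\equiv r \pmod N$ and $|k_r|<N/2$ [14]. Let $\mathcal N_r^<$ and $\mathcal N_r^>$ be the numbers of momenta at which gap $r$ closes with $\lambda<1$ and $\lambda>1$. At every coupling, both are finite and

$$
\mathcal N_r^{<}\ge|k_r|,\qquad \mathcal N_r^{>}\ge|k_r|,\tag{4}
$$

in line with Ref. [8]. For odd $N$, the total number of closings in all gaps lies between $(N^2-1)/2$ and $(N-1)^2$.

Both inequalities in Eq. (4) become equalities when $\Omega/t$ exceeds a threshold that depends on $N$. With $a=2t/\Omega$ and $n=|k_r|$, the $2n$ closings are then located at

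$$
q_j=\frac{\pi j}{n}+O(a),\qquad \lambda_j=1+(-1)^j\eta_r\frac{Na^n}{2S^2}\,[1+O(a)],\tag{5}
$$

for $j=0,\dots,2n-1$. Here $S=\prod_{l=1}^{n-1}2\sin(l\phi/2)$, $\eta_r=(-1)^{N-r+m(N+n)}$, and $m=1+(pk_r-r)/N$.

No closing can pass through $\lambda=1$ as $a$ varies. The signs of $\lambda_r(0)-1$ and $\lambda_r(\pi)-1$ are therefore $\eta_r$ and $(-1)^n\eta_r$ at every coupling. By Eq. (3), the symmetric tube has $Z_r=1$ precisely when $\Phi=\Phi_r$ and $k_r$ is odd. For even $N$, this explains why no topological phase was found at $\Phi=0$ [7]. It also shows that every odd noncentral gap is topological at $\Phi=\pi$.

The equality $\mathcal N_r^<=|k_r|$ holds in two further regimes. The first is sufficiently small $\Omega/t$. The second is arbitrary $\Omega/t$ with $N\le6$, the range available with the six spin states of $^{173}$Yb. In this range, closings of noncentral gaps away from $q=0,\pi$ occur only for $|k_r|=2$. They lie on the curves

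$$
N=5:\quad (4-\gamma^2)\,a^2=(1-\lambda^2)+\frac{\gamma^2(1-\lambda^2)^2}{(2-\gamma)\lambda^2},\qquad \lambda<1,\tag{6}
$$

$$
N=6:\quad 12a^2=\frac{(1-\lambda)(1+5\lambda-2\lambda^2)}{\lambda},\qquad \lambda<1\ \text{ or }\ \lambda>\lambda_*,\tag{7}
$$

where $\gamma=2\cos\phi$ and $\lambda_*=(17+3\sqrt{33})/4$.

These results might suggest that the Chern number always counts the closings, but it does not. The second branch of Eq. (7) gives $\mathcal N_2^>=4$ instead of 2 when $a^2>\lambda_*-1$, that is, for $\Omega\lesssim0.73\,t$. The rule also fails for $\lambda<1$. For $\phi=2\pi/N$ and every sufficiently large even $N$, there is a coupling $\Omega/t$ of order $1/N$ and a gap with $\mathcal N_r^<\ge|k_r|+2$.

We now turn to quench dynamics, allowing detunings again. Atoms are prepared in leg $s$, and the links are suddenly switched on. Let $R_s(\lambda)$ be the fraction of atoms with quasimomentum $q$ found in that leg, averaged over long times and over a uniformly random $\Phi$. At fixed $q$, the function $R_s$ is analytic in $\lambda>0$ except at gap closings. Near a closing at $\lambda_c$,

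$$
R_s=\text{analytic}+A_s|\lambda-\lambda_c|+O\big((\lambda-\lambda_c)^2\big),\qquad 
A_s=\frac{[e_+(s)^2-e_-(s)^2]^2}{4\lambda_c\sqrt{1-\langle\psi|\chi\rangle^2}},\tag{8}
$$

where $e_\pm$ are the normalized vectors $\psi\pm\chi$. If several gaps close together, their coefficients add. At least one leg has $A_s>0$ whenever $N$ is odd or $\xi_s=0$.

Thus a kink appears if and only if a gap closes, and flux averaging does not shift it. For the three-leg tube with $\Omega\gg t,|\xi_s|$, the middle leg gives $A_2\to2/(9\sqrt3)\approx0.13$, four times the value for an outer leg. Nonanalytic long-time averages are a known signature of topological transitions [15]. Equation (8) shows that such a signature survives the flux randomness that spoils the time-scale criterion. Resolving it requires averaging times longer than the inverse gap.

In conclusion, we have obtained the gap closing condition and Zak phase diagram of Hall tubes with any number of legs, together with a quench signature that tolerates a random axial flux. For $N\ge7$ at intermediate coupling, the closings of a general gap are characterized by Eq. (2), but their number is only bounded. It remains open whether the strong-coupling threshold for $\phi=2\pi/N$ can be chosen independently of $N$, and how interactions and atom loss modify the kink.

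---

# Supplemental Material

Unless stated otherwise, energies are in units of $\Omega/2$. We write $x_s=E-v_s$, $\sigma=(-1)^{N-r}$, and $f_r=\mu_r-\nu_r$, and extend the ladder eigenvectors by $\psi_N=\chi_1=0$. Open ladders have simple spectra, so $f_r$ is real analytic in $q$. Their eigenvectors do not vanish on the end legs.

### Gap closing condition

An eigenvector $u$ of $H$ is determined by $(u_1,u_N)$, so eigenvalues are at most double. Cauchy interlacing gives $E_r\le\mu_r,\nu_r\le E_{r+1}$. Hence a closing of gap $r$ implies $\mu_r=\nu_r$.

The degenerate eigenspace contains a vector with $u_N=0$, which must be $\psi$. Row $N$ of the eigenvalue equation then reads $\psi_{N-1}+\lambda e^{-i\Phi}\psi_1=0$. By Sturm's theorem, $\psi$ has $N-1-r$ sign changes. This yields $e^{i\Phi}=\sigma$ and $\lambda=\lambda_r(q)$.

Conversely, suppose that $\mu_i=\nu_j=E$, with eigenvectors $\psi$ and $\chi$. Both vectors satisfy rows $2,\dots,N-1$. Their Wronskian is therefore constant along the ladder, which gives $\psi_1\chi_2=\psi_{N-1}\chi_N$. Choose

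$$
\lambda e^{i\Phi}=-\frac{\psi_{N-1}}{\psi_1}=-\frac{\chi_2}{\chi_N}=-\frac1{D_{2,N-1}},\tag{S1}
$$

where $D_{s,s'}$ is the determinant of $E-H$ restricted to legs $s,\dots,s'$. Both vectors then satisfy rows 1 and $N$ as well, so $E$ is a double eigenvalue. Interlacing forces $i=j$. This proves Eq. (2), and shows that any common eigenvalue of the two ladders produces a closing.

### Zak phase and the lowest gap

For mirror-symmetric detunings, the reflection $s\to N+1-s$ gives $\nu_r(q)=\mu_r(-q)$. Thus $f_r(0)=f_r(\pi)=0$.

For $\Phi\in\{0,\pi\}$, the sign $(-1)^{Z_r}$ is the product of the mirror eigenvalues of the lowest $r$ bands at $q=0$ and $q=\pi$ [16]. At $\lambda=0$ the parities alternate in the same order at both momenta, so the product is $+1$. It can change only when gap $r$ closes at one of these momenta.

At such a closing, the eigenspace contains one even and one odd vector, because reflection exchanges $u_1$ and $u_N$. Their slopes $\partial_\lambda E=2\sigma u_1u_N$ are nonzero and have opposite signs. The two levels therefore cross, and the product flips. This proves Eq. (3).

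For the lowest gap at $\phi=2\pi/N$, we use a two-point rearrangement [17]. Let $\bar s=N+1-s$ and $0<q<\pi$. For $s<c$,

$$
v_s-v_{\bar s}=4a\sin q\,\sin[(s-c)\phi]<0 .
$$

The gauge change $|s\rangle\to(-1)^s|s\rangle$ makes the hopping negative. Let $u$ be the positive ground state on legs $1,\dots,N-1$ at momentum $-q$, with $u_N=0$. Define $\tilde u_s=\max(u_s,u_{\bar s})$ for $s\le c$ and $\tilde u_s=\min(u_s,u_{\bar s})$ for $s>c$.

Then $\tilde u_N=0$ and the norm is unchanged. Pairing each bond with its mirror image shows that $\sum\tilde u_s\tilde u_{s+1}\ge\sum u_su_{s+1}$. Pairing mirror legs shows that $\sum v_s(q)\tilde u_s^2<\sum v_s(-q)u_s^2$, where the pair $(1,N)$ makes the inequality strict. The variational principle gives $\mu_1(q)<\mu_1(-q)$. Hence $f_1$ vanishes only at $q=0,\pi$.

In the next five sections, $\xi_s=0$ and $r\ne N/2$.

### Strong inter-leg coupling

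Set $\Phi=\Phi_r$ and $k=k_r$. At $a=0$ and $\lambda=1$, the eigenstates are plane waves $\langle s|\theta\rangle=N^{-1/2}e^{i\theta(s-c)}$ with $e^{iN\theta}=\sigma$ and energy $2\cos\theta$. Bands $r$ and $r+1$ are $|\pm\kappa\rangle$, where $\kappa=\pi(N-r)/N$.

As $a\to0$, we have $\mu_r\to2\cos\kappa$ and $\lambda_r\to1$ uniformly in $q$. Every closing therefore lies in the region where eliminating the other plane waves gives an analytic $2\times2$ effective Hamiltonian $M(E,q,\lambda,a)$. Complex conjugation exchanges $|\pm\kappa\rangle$, so the diagonal entries of $M$ are equal. They determine $E$, and the remaining condition for a closing is $T\equiv\langle-\kappa|M|\kappa\rangle=0$.

The cosine potential shifts $\theta$ by $\pm\phi$ with amplitude $-ae^{\pm iq}$. Since $\kappa+k\phi=-\kappa+2\pi m$, the shortest path from $\kappa$ to $-\kappa$ takes $n$ steps. The opposite path takes $N-n>n$ steps. The energy denominators along the shortest path multiply to

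$$
\prod_{l=1}^{n-1}\big[2\cos\kappa-2\cos(\kappa+l\phi\,\mathrm{sgn}\,k)\big]=(-1)^{(m+1)(n-1)}S^2 .
$$

We also have $|\theta+2\pi m\rangle=(-1)^{m(N+1)}|\theta\rangle$, and the link contributes $2\sigma(\lambda-1)/N$ at first order. Therefore

$$
T=(\lambda-1)\Big[\frac{2\sigma}{N}+\dots\Big]-a^n\Big[\frac{(-1)^{m(N+n)}}{S^2}e^{ikq}+\dots\Big],\tag{S2}
$$

where the dots denote analytic terms of order $a+|\lambda-1|$.

The equation $T=0$ forces $\lambda-1=O(a^n)$. In the variables $q$ and $(\lambda-1)/a^n$, its $a\to0$ limit has exactly $2n$ solutions, all nondegenerate. The implicit function theorem gives Eq. (5). By uniqueness, $q_0=0$ and $q_n=\pi$ exactly.

We will also need the slope $f_r'=\langle\psi|\partial_qH|\psi\rangle-\langle\chi|\partial_qH|\chi\rangle$ at these closings. Up to $O(a)$, the two-level components of $\psi$ and $\chi$ are the standing waves $\sin\kappa s$ and $\sin\kappa(s-1)$. At $\lambda=1$, a closed path depends on $q$ only if it has at least $N$ steps. The diagonal of $\partial_qM$ at a closing is thus $O(a^{n+1})$. It follows that $f_r'=2\sigma\sin\kappa\,\mathrm{Im}\,\partial_qT+O(a^{n+1})$, and Eq. (S2) gives

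$$
f_r'=\frac{4k}{N}\sin\kappa\,(1-\lambda)\,[1+O(a)].\tag{S3}
$$

### Bounds on the number of closings

By Eq. (2) and van Mouche's theorem, $f_r\ne0$ wherever $\lambda_r(q)=1$, for every $a>0$. Consider the degree of $f_r$ on the open set $\{q:\lambda_r(q)<1\}$, which is the number of upward zero crossings minus the number of downward ones. Since no zero reaches the boundary of this set, the degree is independent of $a$. By Eq. (S3), it equals $k_r$. On the set $\{q:\lambda_r(q)>1\}$ it equals $-k_r$.

A nonzero degree implies $f_r\not\equiv0$, so the zeros are finite in number. Each contributes $0$ or $\pm1$, which proves Eq. (4). For odd $N$, summing gives $2\sum_r|k_r|=(N^2-1)/2$.

For the upper bound at odd $N$, consider the resultant $\mathcal R=\prod_{i,j}(\mu_i-\nu_j)$. It is a nonzero trigonometric polynomial in $q$, and each closing contributes at least one to the multiplicity of a real zero.

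As $z=e^{iq}\to\infty$, the eigenvalues of each ladder follow the diagonal entries $v_s$, whose $O(z)$ leading terms are distinct. The $(N-1)^2-(N-2)$ factors that pair different legs are $O(z)$. Now take a leg $2\le s\le N-1$, which belongs to both ladders. Its two perturbation series first differ at order $2d_s$ in the hopping, where $d_s=\min(s-1,N-s)$. The corresponding factor is $O(z^{1-2d_s})$.

The degree of $\mathcal R$ is therefore at most $(N-1)^2-2\sum_sd_s=(N-1)^2/2$. Hence there are at most $(N-1)^2$ closings.

### Weak inter-leg coupling

In this section we set $t=1$, let $b=\Omega/2\to0$, and write $\ell=\lambda e^{i\Phi}\in[-1,1]$. A double eigenvalue must lie within $O(b)$ of two diagonal entries $v_s$ and $v_{s'}$, with $s<s'$. Each such pair is resonant at exactly two momenta. At these momenta $v_s-v_{s'}$ has a simple zero, and no third entry takes the same value.

Eliminating the other legs gives the closing conditions

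$$
E=v_s+O(b^2),\qquad E=v_{s'}+O(b^2),\qquad \frac{b^{d}}{D_{\rm in}}+\frac{\ell\, b^{N-d}}{D_{\rm out}}=0 .
$$

Here $d=s'-s$, and $D_{\rm in}$ and $D_{\rm out}$ are the determinants of $E-H$ on the two arcs between the legs. Both are bounded and bounded away from zero. The first two equations determine $E$ and $q$ as smooth functions of $\ell$. There are three cases for the last equation.

- For $d<N/2$, it has no solution with $|\ell|\le1$.
- For $d=N/2$, the resonance is at zero energy. The other entries come in opposite pairs, so only the central gap is involved.
- For $d>N/2$, the equation $\ell=-b^{2d-N}D_{\rm out}/D_{\rm in}$ is a contraction and has one solution.

There are $n$ pairs with $d=N-n$. Consequently,

$$
\sum_{r\ne N/2}\mathcal N_r^<\le2\sum_{1\le n<N/2}n=\sum_{r\ne N/2}|k_r| .
$$

Together with Eq. (4), this gives equality in every noncentral gap.

### Tubes with at most six legs

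For $N=3,4,6$, it suffices to take $p=1$. The lowest gap has been treated above. The highest gap follows from the symmetry $(E,q,\Phi)\to(-E,q+\pi,\Phi+N\pi)$. This settles $N=3$ and $N=4$.

For the remaining cases, a closing requires $D_{1,N-1}=D_{2,N}=0$. These determinants are exchanged by $q\to-q$. Hence the parts of $D_{1,N-1}=x_1D_{2,N-1}-D_{3,N-1}$ that are even and odd in $\sin q$ must vanish separately. We take $\sin q\neq0$ and abbreviate $D=D_{2,N-1}$.

For $N=5$, we have $\gamma^2+\gamma=1$. Write $x_3=x$, $x_{2,4}=y\mp\beta$, and $x_{1,5}=w\mp\gamma\beta$, where $\beta=-2a\sin q\sin\phi$. Then

$$
x-w=(2+\gamma)(x-y),\qquad a^2=\frac{(x-y)^2}{(2-\gamma)^2}+\frac{\beta^2}{4-\gamma^2},\qquad D=x(y^2-\beta^2)-2y .
$$

The odd part gives $D=-x/\gamma$, so $x^2=\gamma^2/\lambda^2$ by Eq. (S1). The even part, $wD-xy+1=0$, becomes $x(2y-x)=\gamma^2$. Thus

$$
y=\tfrac12x(1+\lambda^2),\qquad \beta^2=\tfrac14(1-\lambda^2)\left(4-\gamma^2+\gamma^2/\lambda^2\right).
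$$

The condition $\beta^2>0$ requires $\lambda<1$, and substitution gives Eq. (6). Its right side decreases from $\infty$ to 0 on $(0,1)$. Each $a$ therefore gives one $\lambda$ and four closings, labeled by the signs of $x$ and $\beta$. Adding the eight closings at $q=0,\pi$ gives $12=2\sum_r|k_r|$, so Eq. (4) is saturated.

For $N=6$, only gaps 2 and 4 remain, and these are the gaps with $e^{i\Phi}=1$. Write $x_{3,4}=y\mp\beta$, $x_{2,5}=E\mp2\beta$, and $x_{1,6}=2E-y\mp\beta$, where $\beta=-a\sin q$. With $P=y^2-\beta^2$,

$$
a^2=\tfrac13(y-E)^2+\beta^2,\qquad D=P(E^2-4\beta^2)-E^2-2Ey+1 .
$$

The odd part gives $D=1-2P$, so $P=(1+\lambda)/(2\lambda)$ by Eq. (S1). The even part gives $2Py=(5P-3)E$. Solving these equations yields

$$
y=\frac{(5-\lambda)E}{2(1+\lambda)},\qquad E^2=\frac{(1+\lambda)^2(1+2\lambda)}{12\lambda},\qquad \beta^2=\frac{(1-\lambda)(1+17\lambda-2\lambda^2)}{48\lambda}.
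$$

The condition $\beta^2>0$ holds for $\lambda<1$ or $\lambda>\lambda_*$, and substitution gives Eq. (7). On the first branch, $a^2$ decreases from $\infty$ to 0. On the second, it increases from $\lambda_*-1$ to $\infty$.

Each root gives two closings in gap 2 and two in gap 4, since reversing the signs of $E$ and $y$ exchanges these gaps. The closings at $q=0,\pi$ have $\lambda>1$, because $n=2$ and $\eta_2=\eta_4=1$. Hence $\mathcal N_2^<=2$ for all $a$, while $\mathcal N_2^>=4$ for $a^2>\lambda_*-1$.

### Excess closings in wide tubes

Let $N$ be even and $\phi=2\pi/N$, so that $k_r=r$ for $r<N/2$. We construct a closing with $r<N/2$, $\lambda<1$, and $f_r'<0$. Since the degree is $+r$, this implies $\mathcal N_r^<\ge r+2$.

Label the legs modulo $N$, so that the link joins $s=0$ and $s=1$. Choose $q$ such that $v_s=2a\sin[\phi(s-s_0)]$, and let $N\to\infty$ with $F=2a\phi$ and $s_0$ fixed. Near the link, $v_s\to F(s-s_0)$.

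We first analyze this linear potential. Let $\epsilon_1<\epsilon_2<\dots$ be the levels on the half-line $s\ge1$ in the potential $F(s-\frac12)$. Each increases strictly with $F$, from $-2$ to $\infty$. By reflection and the gauge change $(-1)^s$, the levels on $s\le0$ are $-\epsilon_j$.

The equation $\epsilon_1=-\epsilon_j$ has a unique solution $F_j$, and $F_j\to0$ as $j\to\infty$. Fix $j$ so large that $F_j<0.05$ and $\epsilon_1(F_j)<-1.5$. Then choose $s_0$ so that the common level $E=\epsilon_1-F_j(s_0-\frac12)$ lies in $(-0.3,-0.2)$ and does not belong to $F_j(s_0+\mathbb Z)$. With these choices, $x_0,x_1<-1.4$ and $4E>-1.2$.

We next return to finite $N$. The potential grows at least linearly away from its zeros near $s=0$ and $s=N/2$, uniformly in $N$. Eigenvectors with bounded energy therefore decay exponentially away from these two regions. In a bounded energy window, the spectrum of the ladder $1,\dots,N-1$ converges, with multiplicity, to the union of three spectra:

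- that of the half-line $s\ge1$;
- that of the half-line $s\le-1$;
- the Stark ladder $F(s_0+\mathbb Z)$, located near $s=N/2$.

For the other ladder, the half-lines are $s\ge2$ and $s\le0$. Half-lines differing by one site have no common eigenvalue. The level near $E$ is therefore simple and isolated in each ladder, and its eigenvector has exponentially small weight far from the link.

The difference of the two levels changes sign as $F$ passes through $F_j$. They thus coincide at some $F$ that tends to $F_j$ as $N\to\infty$. This is a closing, and $\lambda=|\psi_{N-1}/\psi_1|\to0$.

To identify the gap, note that the spectrum at $\lambda=1$ is symmetric about zero for even $N$. For large $N$ it contains a Stark level in $(-0.15,0)$. Thus $E_{N/2}>E$ at $\lambda=1$, and interlacing gives $r<N/2$.

It remains to find the sign of $f_r'$. Expanding $\partial_qv_s=2a\cos[\phi(s-s_0)]$ gives

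$$
f_r'=-\frac1{4a}\Big[\langle v^2\rangle_\psi-\langle v^2\rangle_\chi+o(1)\Big],
$$

where the averages are taken in the two half-line states of the linear potential. For a solution of $u_{s+1}+u_{s-1}=x_su_s$ in that potential, define

$$
Q_s=y_{s+1}u_s^2+y_su_{s+1}^2-2w_su_su_{s+1},
$$

with $y_s=x_s-4E$ and $w_s=\frac12x_sx_{s+1}-E(x_s+x_{s+1})$. Since $w_s+w_{s-1}=x_sy_s$,

$$
Q_s-Q_{s-1}=\big[y_{s+1}-y_{s-1}-x_s(w_s-w_{s-1})\big]u_s^2=F\,(v_s^2-E^2-2)\,u_s^2 .
$$

Summing over each half-line gives

$$
F\big(\langle v^2\rangle_\psi-\langle v^2\rangle_\chi\big)=(4E-x_0)\psi_1^2+(4E-x_1)\chi_0^2>0 .
$$

Hence $f_r'<0$ for all sufficiently large even $N$. The corresponding coupling is $\Omega/t=8\pi/(NF)$.

### Flux-averaged quench dynamics

Let $\rho_i$ be the weight of band $i$ on leg $s$. For a nondegenerate spectrum, the time-averaged return probability is $\sum_i\rho_i^2$. This is analytic in $(\lambda,\Phi)$ away from closings, so $R_s$ can be singular only at a closing.

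Near a closing, set $\delta=\lambda-\lambda_c$ and $\varphi=\Phi-\Phi_r$. Let $\Pi$ be the projector onto the two touching bands, which is analytic. Then

$$
\rho_r^2+\rho_{r+1}^2=\frac12\langle s|\Pi|s\rangle^2+\frac{G^2}{2\Gamma},
$$

where $\Gamma=(E_{r+1}-E_r)^2$ and $G=\langle s|[2H-\mathrm{tr}(H\Pi)]\Pi|s\rangle$. Both $\Gamma$ and $G$ are analytic, and both are even in $\varphi$ by complex conjugation.

Let $g=|\psi_1\chi_N|$ and $\zeta=\langle\psi|\chi\rangle$. In the orthonormal basis $e_\pm$, the derivative $\partial_\lambda H$ is diagonal, with splitting $\alpha=2g/(1-\zeta^2)$. The derivative $\partial_\Phi H$ is off-diagonal, with splitting $\beta=2\lambda_cg/\sqrt{1-\zeta^2}$. With $\Delta_s=e_+(s)^2-e_-(s)^2$, we obtain

$$
\Gamma=\alpha^2\delta^2+\beta^2\varphi^2+\text{higher orders},\qquad G=\pm\alpha\Delta_s\delta+O(\delta^2+\varphi^2).
$$

Weierstrass preparation and division in the variable $\varphi^2$ give

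$$
\frac{G^2}{2\Gamma}=\text{analytic}+\frac{B(\delta)}{\varphi^2+h(\delta)},\qquad 
h=\frac{\alpha^2\delta^2}{\beta^2}+O(\delta^3),\qquad B=\frac{\alpha^2\Delta_s^2\delta^2}{2\beta^2}+O(\delta^3).
$$

Integrating with $d\varphi/2\pi$ over a fixed interval around zero gives an analytic function plus

$$
\frac{B}{2\sqrt h}=\frac{\alpha\Delta_s^2}{4\beta}|\delta|+O(\delta^2).
$$

This is Eq. (8).

Finally, suppose that $\Delta_s=0$ on every leg. The Wronskian of $e_+$ and $e_-$ is a nonzero constant along the ladder. No component can then vanish, and $e_-(s)=\pm(-1)^se_+(s)$ with one overall sign. We insert both vectors into the eigenvalue equation.

For odd $N$, row 1 gives $e_+(2)=0$, a contradiction. For even $N$, rows 1, 2, and 3 give $v_1=v_2=v_3=E$. This is impossible for $\xi_s=0$, because a cosine takes each value at most twice per period. Hence $A_s>0$ on at least one leg.

For $N=3$ and $\Omega\gg t,|\xi_s|$, the lowest gap has $\psi\to(1,-1,0)/\sqrt2$, $\chi\to(0,1,-1)/\sqrt2$, and $\lambda_c\to1$. Equation (8) then gives $A_2=4A_1=2/(9\sqrt3)$.
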